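\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\out}{{\rm out}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}

\title{Smoothness of the trajectories of point vortices and fluid particles in a planar ideal flow with Yudovich vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the planar Euler equations when the vorticity is the sum of a bounded function and of finitely many Dirac masses (the vortex-wave system). We prove that if the bounded part is initially $C^\infty$ near the vortices, then the trajectories of the vortices and of the fluid particles are $C^\infty$ for $t>0$. The data may be large, and need not be constant or flat at the vortices. This is a smoothing effect. If the initial vorticity gradient does not vanish at a vortex, its velocity has a $t\log t$ singularity at $t=0$, and the surrounding vorticity has H\"older exponent exactly $1/3$ at all later times. If the vorticity is only bounded, the paths of the vortices are $C^{1,1/2}$, and this is optimal.
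\end{abstract}

\section{Introduction}

The motion of a point vortex of strength $\gamma\neq0$ and position $z(t)$ in an ideal incompressible planar fluid with vorticity $\omega$ is governed by the vortex-wave system
\begin{equation}\label{vw}
\left\{
\begin{array}{l}
\partial_t\omega+\big(v+\gamma K(\cdot-z)\big)\cdot\nabla\omega=0,\qquad v=K*\omega,\\
\dot z=v(t,z),\\
(\omega,z)|_{t=0}=(\omega_0,z_0),
\end{array}
\right.
\end{equation}
where $K(x):=x^\perp/(2\pi|x|^2)$. Marchioro and Pulvirenti \cite{MP} introduced this system and constructed global solutions for $\omega_0$ bounded with compact support. In these solutions $\omega$ is carried by a flow $\Phi$ whose trajectories never meet the vortex. Our main result concerns the regularity in time of $z$ and $\Phi$.

\begin{Theorem}\label{T1}
Let $\omega_0\in L^\infty(\R^2)$ have compact support and be $C^\infty$ in a neighborhood of $z_0$. Then, for any solution of \eqref{vw}, the path $z$ and all the trajectories $\Phi(\cdot,x)$ are $C^\infty$ on $(0,+\infty)$. Moreover, as $t\to0^+$,
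\[
\dot z(t)=\dot z(0)+\frac{\gamma}{8\pi}\,t\log\frac1t\ \nabla\omega_0(z_0)+O(t).
\]
\end{Theorem}

In the absence of point vortices much is known. Trajectories of classical solutions are smooth (Chemin \cite{Chemin}, Kato \cite{Kato}) and even analytic (Gamblin \cite{Gamblin}, Serfati \cite{Serfati}, Glass, Sueur and Takahashi \cite{GST}). For Yudovich's solutions \cite{Yudovich} they are Gevrey, by Gamblin \cite{Gamblin} in the plane and Sueur \cite{Sueur} in bounded domains. Latocca and Zodji \cite{LZ} showed that on the torus they are generically not analytic. Isett \cite{Isett} treated H\"older continuous velocities. Sueur \cite[Section 3.3]{Sueur} proposed to extend this theory to vorticities containing Dirac masses as well as a bounded part, and this is the question we address.

The difficulty is that the fluid at distance $r$ from the vortex turns at angular speed of order $r^{-2}$. In the commutator estimates used in the works above, each time derivative then costs a factor $r^{-2}$. For this reason most results on \eqref{vw} keep the variations of $\omega$ away from the vortex. Uniqueness was proved by Starovoitov \cite{Star} and by Lacave and Miot \cite{LM} when $\omega_0$ is constant near $z_0$. The asymptotic stability theorem of Ionescu and Jia \cite{IJ} concerns small Gevrey data supported away from $z_0$. Recently Meyer \cite{Meyer} obtained uniqueness under a flatness condition of order $\alpha>2$ at the vortex. He suggested that the fast oscillations should give access to $\alpha=1$, which is the order for general smooth data.

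We use these oscillations to prove Theorem \ref{T1}. For general smooth data the vorticity is wound at once into an infinite spiral and ceases to be Lipschitz, while the path of the vortex, which is not $C^2$ at $t=0$, becomes $C^\infty$. Some assumption near the vortex is needed, as the next result shows.

\begin{Theorem}\label{T2}
Let $\omega_0\in L^\infty(\R^2)$ have compact support. Then $z$ is locally $C^{1,1/2}$. There is such a datum for which the exponent $1/2$ cannot be improved, and for which no particle outside the support of $\omega_0$ has a $C^3$ trajectory.
\end{Theorem}

Both theorems are special cases of the results of Section \ref{results}, which allow several vortices and a boundary. The proof of Theorem \ref{T1} has two main ingredients.

The first is a correction of the angular speed $r^{-2}$ by a nonlocal term, chosen so that the corrected speed has a bounded material derivative. This is in the spirit of classical averaging and of normal forms \cite{Shatah}. In the resulting variables the equations gain almost one derivative, as the Euler equations do, uniformly up to the vortex.

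The second is to read derivatives in time as derivatives with respect to a scaling parameter. We borrow this device from parabolic theory \cite{Angenent}.

\section{Point vortices in a Yudovich flow}

Let $\Omega$ be either $\R^2$ or a bounded, possibly multiply connected, domain with $C^2$ boundary. We write its hydrodynamic Green function as $\frac1{2\pi}\log|x-x'|+g(x,x')$, and denote by $\psi_0$ the harmonic stream function which carries the circulations around the holes (see \cite[Appendix B]{Sueur}). In the plane $g=\psi_0=0$. We only use that $g$ and $\psi_0$ are smooth in the interior.

Let $\omega_0\in L^\infty(\Omega)$ have compact support in $\Omega$, and let $\gamma_1,\dots,\gamma_N$ be nonzero. To the total vorticity $\varpi:=\omega+\sum_j\gamma_j\delta_{z_j}$ we associate
\[
u:=K*\varpi+\nabla^\perp\big(\psi_0+\langle\varpi,g(x,\cdot)\rangle\big),\qquad u_j:=u-\gamma_jK(\cdot-z_j).
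\]

\begin{Definition}
A solution on $[0,T]$ consists of $C^1$ paths $z_1,\dots,z_N$ in $\Omega$, distinct at each time, and of a continuous family of area-preserving homeomorphisms $\Phi(t,\cdot)$ from $\Omega\setminus\{z_j(0)\}_j$ onto $\Omega\setminus\{z_j(t)\}_j$, such that
\[
\dot z_j=u_j(t,z_j),\qquad \partial_t\Phi=u(t,\Phi),\qquad\Phi(0,x)=x,\qquad \omega(t,\Phi(t,x))=\omega_0(x).
\]
\end{Definition}

All constants below may depend on the solution and on $T$. We start with two standard facts.

\begin{Lemma}\label{near}
There is $\alpha\in(0,1)$ such that, if $r(t):=|\Phi(t,x)-z_j(t)|$ is small enough at some time $t_1$, then $r(t_1)^{1/\alpha}\le r(t)\le r(t_1)^{\alpha}$ on $[0,T]$.
\end{Lemma}
\begin{proof}
The field $u_j$ is log-Lipschitz near $z_j$, and $K(x)\cdot x=0$. Hence $|\dot r|\le Cr\log(1/r)$ as long as $r$ is small.
\end{proof}

Thus $\Phi$ extends continuously by $\Phi(t,z_j(0))=z_j(t)$, and $\omega$ stays supported in a compact subset of $\Omega$.

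\begin{Lemma}\label{local}
Let $\omega_0$ be smooth on an open set $U_0$, and set $U:=\{(t,\Phi(t,x)):t\in[0,T],\ x\in U_0\}$. On $U$ minus the paths of the vortices, all the space derivatives of $\omega$, $u$ and $\Phi(t,\cdot)^{-1}$ are locally bounded.
\end{Lemma}
\begin{proof}
This is the bootstrap of \cite[Proposition 8.3]{MB}. Away from the vortices $u$ is locally log-Lipschitz, so $\Phi^{-1}$ is locally H\"older, and so is $\omega$ on the set considered. That set is invariant by the flow. Interior Schauder estimates give one more derivative for $u$, hence for $\Phi^{-1}$ and $\omega$, and we iterate.
\end{proof}

\section{Statement of the results}\label{results}

\subsection{Vorticities which are smooth near the vortices}

\begin{Theorem}\label{main}
Consider a solution on $[0,T]$ such that $\omega_0$ is $C^\infty$ near each $z_j(0)$. Then the $z_j$ and the $\Phi(\cdot,x)$ are $C^\infty$ on $(0,T]$. For any compact set $\cK\subset\Omega\setminus\{z_j(0)\}_j$ and any $k\in\N$ there is $C$ such that
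\[
|\partial_t^{k+1}z_j(t)|+\sup_{x\in\cK}|\partial_t^{k+1}\Phi(t,x)|\le C\,t^{-k},\qquad 0<t\le T .
\]
\end{Theorem}

\begin{Theorem}\label{spiral}
Under the hypotheses of Theorem \ref{main}, the following holds for each $j$.

(i) In a disc of fixed radius around $z_j(t)$, the function $\omega(t,\cdot)$ is bounded in $C^{0,1/3}$, uniformly on $[0,T]$. If $\nabla\omega_0(z_j(0))\ne0$ and $t>0$, it is not H\"older of any larger exponent near $z_j(t)$.

(ii) As $t\to0^+$,
\[
\dot z_j(t)=\dot z_j(0)+\frac{\gamma_j}{8\pi}\,t\log\frac1t\ \nabla\omega_0(z_j(0))+O(t).
\]
\end{Theorem}

By (i), the field $u_j$ remains $C^{1,1/3}$ near the vortex. By (ii), a positive vortex is first accelerated up the vorticity gradient. This drift is familiar from formal computations in the physics literature, see Reznik \cite{Reznik} and Schecter and Dubin \cite{SD}.

\subsection{Bounded vorticities}

\begin{Theorem}\label{bounded}
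For any solution on $[0,T]$, the $z_j$ belong to $C^{1,1/2}([0,T])$.

Suppose that $\Omega=\R^2$, $N=1$, $\gamma>0$, $z(0)=0$, and that $\omega_0$ is the indicator function of $\{x_1>0,\ x_2>0,\ |x|<1\}$. Then
\[
\dot z(t)=\dot z(0)+\frac{\sqrt{\gamma t}}{2\pi}\,(0,1)+O\Big(t\log\frac1t\Big),
\]
and for every $x$ outside the support of $\omega_0$, the function $\partial_t^2\Phi(\cdot,x)$ is not Lipschitz at $t=0$.
\end{Theorem}

\subsection{Some comments on the hypotheses}

The equations are reversible, so the singularities above can be placed at any positive time. For instance, solve \eqref{vw} in both time directions from a smooth datum given at $t=1$, with nonzero gradient at the vortex. At $t=0$ the vorticity is H\"older continuous, and smooth away from the vortex, yet $z$ is not $C^2$ at $t=1$. Regularity at the vortex itself is therefore essential in Theorem \ref{main}.

The theorems apply to every solution, and we neither use nor prove uniqueness. We do not obtain Gevrey or analytic estimates, and we do not determine the optimal regularity of the paths for data of finite smoothness.

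\section{Proof of Theorem \ref{main}}

We write $w\in\cR_n$ when $(t\partial_t)^k\nabla_x^lw$ is locally bounded for all $k\le n$ and all $l$. Local bounds are understood up to $t=0$ and $t=T$, on the set where $w$ is considered. If $w\in\cR_0$ and $\partial_tw\in\cR_n$, then $w\in\cR_{n+1}$. Our aim is to prove that $\dot z_j\in\cR_n$ for all $n$, and the corresponding bounds on the time derivatives of $\Phi$.

\subsection{Splitting the vorticity}

Let $U_0$ be a neighborhood of the points $z_j(0)$ on which $\omega_0$ is smooth, and let $U$ be as in Lemma \ref{local}. Choose $\rho<1/4$ such that the closed discs $B_j(t)$ of center $z_j(t)$ and radius $2\rho$ are disjoint and contained in $\Phi(t,U_0)$. Let $\chi_j$ be a cut-off, radial about $z_j(0)$ and equal to $1$ near this point. Let $f_j$ be the function transported by the flow with initial value
\[
\chi_j\,\big(\omega_0-\omega_0(z_j(0))\big).
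\]
By Lemma \ref{near} we can choose $\chi_j$ so that $f_j(t)$ is supported within distance $\rho$ of $z_j(t)$. Set
\[
\omega^\out:=\omega-\sum_jf_j,\qquad v^\out:=K*\omega^\out,\qquad b^\out:=v^\out+\nabla^\perp\Big(\psi_0+\int g(\cdot,x')\,\omega^\out dx'\Big).
\]
The function $\omega^\out$ is bounded and transported by the flow. It is constant in a disc of fixed radius around each vortex, and it belongs to $\cR_0$ on $U$. On $B_j$ we have $u_j=K*f_j+b_j$, with
\begin{equation}\label{bj}
b_j(t,x):=b^\out(t,x)+\sum_i\Big(\gamma_iK_{ji}(x,z_i)+\int K_{ji}(x,x')f_i(t,x')\,dx'\Big).
\end{equation}
Here $K_{jj}:=\nabla_x^\perp g$, and $K_{ji}(x,x'):=K(x-x')+\nabla_x^\perp g(x,x')$ for $i\neq j$. The kernel $K_{ji}$ is smooth on $B_j\times B_i$, so $b_j\in\cR_0$.

\subsection{Away from the vortices}

We have $u-v^\out=\nabla^\perp\Psi$, where
\[
\Psi:=\psi_0+\langle\varpi,g(x,\cdot)\rangle+\frac1{2\pi}\log|\cdot|*(\varpi-\omega^\out).
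\]
Let $\zeta_0\in C_c^\infty(\Omega)$ equal $1$ near the discs $B_j(t)$, the support of $\omega^\out(t)$ and $\Phi(t,\cK)$, for all $t$. Let $\zeta$ be a cut-off equal to $1$ near $0$. We take its support so small that, near the support of $\zeta(\cdot-z_j(t))$, the function $\omega^\out$ is constant and there is no particle coming from $\cK$. Set
\[
u^\star:=\nabla^\perp\Big(\big(\zeta_0-\textstyle\sum_j\zeta(\cdot-z_j)\big)\Psi\Big),\qquad\tilde u:=v^\out+u^\star .
\]
The field $u^\star$ has compact support and belongs to $\cR_0$ on $[0,T]\times\R^2$. The function $\omega^\out$ is also transported by $\tilde u$, and the flow $\tilde\Phi$ of $\tilde u$ coincides with $\Phi$ on $\cK$.

The next lemma is the argument of \cite{Kato,Gamblin,Sueur}, with an external field and with $t\partial_t$ in place of $\partial_t$.

\begin{Lemma}\label{outer}
Assume that $u^\star\in\cR_n$. Then:

(i) $(t\partial_t)^k\partial_t\tilde\Phi$ is bounded for $k\le n$;

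(ii) $\frac d{dt}\int\phi\,\omega^\out dx\in\cR_n$ for any smooth $\phi(x)$, with bounds depending on finitely many derivatives of $\phi$;

(iii) $b^\out$ and $\partial_tb^\out$ belong to $\cR_n$ on $U$.
\end{Lemma}
\begin{proof}
For (i) we mollify the initial value of $\omega^\out$ and solve its equation with $u^\star$ unchanged. The bounds below are uniform, and the flows converge by Yudovich's uniqueness argument, which is not affected by a given smooth drift.

Let $\cD:=t(\partial_t+\tilde u\cdot\nabla)$, so that $(t\partial_t)^k\partial_t\tilde\Phi=(\cD^k\tilde u)\circ\tilde\Phi$. We show by induction on $k\le n$ that $\cD^ku^\star$ and $\cD^kv^\out$ are bounded in $W^{1,q}(\R^2)$ for all $q\in(2,\infty)$. This holds for $k=0$.

For $k\geq1$, $\cD^ku^\star$ is a sum of terms $(t\partial_t)^i\nabla^lu^\star$, $i\le k$, multiplied by polynomials in $t$ and in the $\cD^{k'}\tilde u$, $k'<k$. This gives its bound. Next, we have
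\[
\partial_i\cD=\cD\partial_i+t\,\partial_i\tilde u\cdot\nabla,\qquad \operatorname{div}v^\out=0,\qquad \cD\operatorname{curl}v^\out=0 .
\]
Hence the divergence and the curl of $\cD^kv^\out$ are sums of products of a power of $t$ and of at least two factors $\nabla\cD^{k'}\tilde u$ or $\nabla\cD^{k'}v^\out$, with $k'<k$. They are therefore bounded in $L^q$ for $1<q<\infty$. Since $\cD^kv^\out$ vanishes at infinity, the Calder\'on--Zygmund and Sobolev inequalities complete the induction.

Point (ii) follows from (i) and from $\int\phi\,\omega^\out=\int\phi(\tilde\Phi)\,\omega^\out(0)$.

For (iii), we split $\omega^\out$ near a point of $U$ with a time-independent cut-off. The contribution of the distant part to $v^\out$ is covered by (ii), as is the term containing $g$. For the nearby part we use $\partial_t\omega^\out=-\tilde u\cdot\nabla\omega^\out$. Thus, if $\omega^\out$ and $v^\out$ are in $\cR_k$ on $U$ with $k\le n$, then so are their time derivatives. We conclude by induction on $k$.
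\end{proof}

\subsection{Unrolling a vortex}

We now look at the $j$-th vortex in its own frame, and drop the index $j$ when possible. We write $f(t,x)$ for $f_j(t,z_j(t)+x)$, and $b(t,x)$ for $b_j(t,z_j(t)+x)$. Thus
\begin{equation}\label{zdot}
\dot z=b(t,0)-\int K(x)f(t,x)\,dx .
\end{equation}
We identify $\R^2$ with $\mathbb C$ and set
\[
x=re^{i\theta},\qquad y:=\log r,\qquad p:=(y,\theta),\qquad\lambda:=r^{-2},\qquad F:=f/r .
\]
In the rest of this section, $\nabla$ and $*$ refer to the variable $p$ on the cylinder.

Let $h$ be defined by $\nabla_x^\perp h=b-b(t,0)$ and $h(t,0)=0$, and let $H:=\lambda h$. The velocity induced by $f$, minus its value at the origin, has the stream function
\[
\frac1{2\pi}\int\operatorname{Re}\Big(\log\Big(1-\frac x{x'}\Big)+\frac x{x'}\Big)f(x')\,dx'=r^2\,\Gamma*f,
\]
where
\[
\Gamma(\sigma,\varphi):=\frac{e^{-2\sigma}}{2\pi}\operatorname{Re}\big(\log(1-e^{\sigma+i\varphi})+e^{\sigma+i\varphi}\big).
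\]
We take $\gamma_j=2\pi$ to lighten the notation. For another value, the term $\lambda$ in $V$ below is multiplied by $\gamma_j/2\pi$, and the corrector $\Pi$ is divided by this number. With $S:=H+\Gamma*f$, the particles obey
\begin{equation}\label{ode}
\dot p=V:=(0,\lambda)+W,\qquad W=(W^1,W^2):=\big(-\partial_\theta S,\,(\partial_y+2)S\big).
\end{equation}
Writing $D:=\partial_t+V\cdot\nabla$, we have in particular
\begin{equation}\label{lambda}
D\lambda=2\lambda\,\partial_\theta S .
\end{equation}

With a cut-off in $\sigma$ we write $\Gamma=\Gamma^\sharp+\Gamma^\flat$, where $\Gamma^\sharp$ is supported in $|\sigma|\le1$ and $\Gamma^\flat$ in $|\sigma|\ge1/2$. The kernel $\Gamma^\flat$ and all its derivatives are bounded. The kernel $\Gamma^\sharp$ is smooth except for a logarithmic singularity at the origin. Accordingly $W=W^\sharp+W^\flat$, where $W^\sharp$ comes from $\Gamma^\sharp*f$ and $W^\flat$ from $H+\Gamma^\flat*f$.

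We call a function \emph{slow} if it is bounded together with all its derivatives in $p$, uniformly in time. Since $h\in\cR_0$ vanishes to second order at the origin, $H$ is slow on $\{r\le2\rho\}$. The initial value $F_0$ of $F$ is slow as well.

We will use the moments
\[
M[\phi]:=\int\phi f\,dx,\qquad M'[\phi]:=\int(V\cdot\nabla\phi)f\,dx,
\]
where $\phi(t,x)$ is smooth in $x$. They satisfy $\frac d{dt}M[\phi]=M[\partial_t\phi]+M'[\phi]$. Differentiating \eqref{bj} in the moving frame gives
\begin{equation}\label{dtb}
\partial_tb(t,x)=(\partial_tb^\out)(t,z_j+x)+\sum_ia_{i}(t,x)\,\dot z_i+\sum_iM_i'\big[K_{ji}(z_j+x,z_i+\cdot)\big].
\end{equation}
The matrices $a_i$ are sums of first derivatives of $b^\out$ and of the kernels in \eqref{bj}, and of moments $M$ of the latter.

\begin{Lemma}\label{first}
The functions $W$ and $F$ are bounded on $\{r\le2\rho\}$. The functions $W^\flat$ and $\partial_tH$ are slow there.
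\end{Lemma}
\begin{proof}
Lemma \ref{near} gives $|f|\le Cr^\alpha$. Hence $f$ is bounded in $L^1(dp)\cap L^\infty$, so $W^\flat$ is slow and $W^\sharp$ is bounded. Therefore $|\dot y|\le C$, and $r$ stays comparable to its initial value along trajectories. This bounds $F$.

Finally $V\cdot\nabla\phi=O(1/r)$, so the moments $M'$ in \eqref{dtb} are bounded, with all their derivatives in $x$. With Lemma \ref{outer} for $n=0$ we obtain $\partial_tb\in\cR_0$, and so $\partial_tH$ is slow.
\end{proof}

\subsection{Correcting the angular speed}

The right-hand side of \eqref{lambda} is of size $\lambda$. We are going to show that, up to a bounded term, it is the material derivative of a bounded function.

Let $\eps>0$ be small. An \emph{annulus of size $\eps$} is a set $\{|y-\log\eps|\le C\}$. By Lemma \ref{first}, a particle which visits such an annulus stays in a larger one. We enlarge annuli a finite number of times without comment. All the bounds below are uniform in $\eps$.

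For $\xi=(\tau,\varphi)$ and $\eps\le a\le1$, let $\xi_a:=(a\tau,\varphi)$ and
\[
T_a[\kappa]f(p):=\int\kappa(\xi)\,f(p-\xi_a)\,d\xi .
\]
We introduce the kernels
\[
P^\flat(\sigma,\varphi):=\frac{2\,\Gamma^\flat(\sigma,\varphi)}{1-e^{2\sigma}},\qquad\kappa_a(\xi):=\frac{2a\tau}{e^{2a\tau}-1}\,\partial_\tau\Gamma^\sharp(\xi),
\]
and the corrector
\[
\Pi:=\Pi^\flat+\Pi^\sharp,\qquad\Pi^\flat:=2H+P^\flat*f,\qquad\Pi^\sharp:=\int_\eps^1T_a[\kappa_a]f\,\frac{da}a .
\]

\begin{Lemma}\label{normal}
The function $J:=\lambda-\Pi$ satisfies $DJ=Q$, where
\begin{align*}
Q&:=-2\partial_tH-2W\cdot\nabla H-R^\flat+2\lambda\eps\,T_\eps[\partial_\varphi\Gamma^\sharp]f-\int_\eps^1R_a\frac{da}a,\\
R^\flat&:=W\cdot(\nabla P^\flat*f)-\nabla P^\flat*(Wf)-2P^\flat*(W^1f),\\
R_a&:=a^{-1}\big[W^1,T_a[\partial_\tau\kappa_a]\big]f+\big[W^2,T_a[\partial_\varphi\kappa_a]\big]f-2T_a[\kappa_a](W^1f).
\end{align*}
Here $\big[w,T_a[\kappa]\big]f(p):=\int\kappa(\xi)\,(w(p)-w(p-\xi_a))\,f(p-\xi_a)\,d\xi$.
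\end{Lemma}
\begin{proof}
The measure $fe^{2y}dp$ is transported by \eqref{ode}. Write $p-p'=(\sigma,\varphi)$, and mark with a prime the values at $p'$. Since $\lambda-\lambda'=\lambda(1-e^{2\sigma})$, we have for a kernel $P$
\begin{equation}\label{pair}
D(P*f)=\int\Big(\lambda(1-e^{2\sigma})\,\partial_\varphi P+(W-W')\cdot\nabla P-2(W^1)'P\Big)f'\,dp' .
\end{equation}
This remains true for the kernel $a^{-1}\kappa_a(\sigma/a,\varphi)$ of $T_a[\kappa_a]$. Indeed its gradient is $O(|p-p'|^{-2})$ and $V$ is locally log-Lipschitz, so we can truncate the singularity and pass to the limit.

Formula \eqref{pair} gives $D(P^\flat*f)=2\lambda\,\partial_\theta\Gamma^\flat*f+R^\flat$. Next let
\[
E_a:=2\lambda\int(\partial_\varphi\Gamma^\sharp)(\sigma/a,\varphi)\,f'\,dp'=2\lambda a\,T_a[\partial_\varphi\Gamma^\sharp]f .
\]
Then $E_1=2\lambda\,\partial_\theta\Gamma^\sharp*f$, and
\[
a\,\partial_aE_a=-2\lambda a\,T_a[\tau\,\partial_\tau\partial_\varphi\Gamma^\sharp]f=\lambda\,T_a[(1-e^{2a\tau})\,\partial_\varphi\kappa_a]f .
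\]
So \eqref{pair} gives $D(T_a[\kappa_a]f)=a\,\partial_aE_a+R_a$, whence
\[
D\Pi^\sharp=E_1-E_\eps+\int_\eps^1R_a\,\frac{da}a .
\]
Finally $DH=\lambda\partial_\theta H+\partial_tH+W\cdot\nabla H$. It remains to subtract $D\Pi$ from \eqref{lambda}.
\end{proof}

The lower limit $a=\eps$ balances the last two terms of $Q$. Since $f=O(\eps)$ and $\lambda=O(\eps^{-2})$, both are of order one.

\subsection{Gaining almost one derivative}

For $s\ge0$, let $\|\cdot\|_s$ be the $C^s$ norm \emph{in the variables $(\theta,\lambda)$}, with $\|\cdot\|_0$ the sup norm. It is taken on an annulus of size $\eps$, except for $F$, for which it is taken on all of $\{r\le2\rho\}$. Thus $\|f\|_s\le C\eps\|F\|_s$. We use three properties of this norm.
\begin{itemize}
\item It is an algebra norm, up to a constant.
\item Translations of $p$ by $(\sigma,\varphi)$ with $|\sigma|\le1$ act boundedly, since they multiply $\lambda$ by $e^{\pm2\sigma}$.
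\item Slow functions have bounded norm, since $\partial_\lambda=-\frac12r^2\partial_y$.
\end{itemize}
The last identity also gives $\|w\|_{s+1}\le C(\|w\|_s+\|\nabla_\eps w\|_s)$, where $\nabla_\eps:=(\eps\partial_y,\partial_\theta)$.

Let $d$ range over $1,\frac12,\frac14,\dots$ We say that $w$ \emph{has type $m_d$} if
\[
w=\sum_dw_d,\qquad d^{-1}\|w_d\|_s+\|\nabla_\eps w_d\|_s\le Cm_d .
\]

\begin{Lemma}\label{gain}
Assume that $\|F\|_s$ is bounded on $[0,T]$. Then $W^\flat$ and $\Pi^\flat$ are slow, and $W^\sharp$, $\Pi^\sharp$, $Q$ have the respective types
\[
\eps,\qquad\eps|\log\eps|,\qquad1+\eps|\log d| .
\]
Consequently, for any $s'\in[s,s+1)$,
\begin{equation}\label{gainest}
\|W\|_{s'}+\|\Pi\|_{s'}+\|Q\|_{s'}\le C,\qquad\|\Pi^\sharp\|_{s'}\le C\eps|\log\eps|\,\|F\|_s .
\end{equation}
\end{Lemma}
\begin{proof}
All the derivatives of $P^\flat$ are bounded, and $f$ and $Wf$ are bounded in $L^1(dp)$. So the convolutions in $\Pi^\flat$ and $R^\flat$ are slow.

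Each of the kernels $\kappa=\Gamma^\sharp,\nabla\Gamma^\sharp,\kappa_a$ is supported in $|\tau|\le1$ and satisfies $|\nabla^l\kappa|\le C_l|\xi|^{-1-l}$, uniformly in $a$. We decompose it as $\sum_d\kappa^d$, with $\kappa^d$ smooth, supported in $|\xi|\le Cd$, and such that $\|\nabla^l\kappa^d\|_{L^1}\le C_ld^{1-l}$. We have
\begin{equation}\label{dT}
\nabla_\eps T_a[\kappa^d]=T_a\big[\big((\eps/a)\,\partial_\tau,\partial_\varphi\big)\kappa^d\big],\qquad\eps/a\le1 .
\end{equation}
Hence $T_a[\kappa]f$ has type $\eps$. This proves the claims on $W^\sharp$ and $\Pi^\sharp$. For $W^\sharp$ we have $a=1$, so its pieces even satisfy
\begin{equation}\label{Wd}
d^{-1}\|W_d\|_s+\|\nabla W_d\|_s\le C\eps .
\end{equation}
In the same way $T_a[\kappa_a](W^1f)$ has type $\eps$. Since $\lambda\eps^2$ is slow on the annulus, all the terms of $Q$ other than the commutators have type $1$.

Consider now $B:=\big[w,T_a[\partial\kappa_a^d]\big]f$, where $\partial$ is $\partial_\tau$ or $\partial_\varphi$. On the support of the kernel,
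\[
\|w-w(\cdot-\xi_a)\|_s\le C\min(\|w\|_s,\ d\,\|\nabla w\|_s).
\]
By \eqref{dT}, $\nabla_\eps B$ is the sum of $\nabla_\eps w\;T_a[\partial\kappa_a^d]f$ and of a commutator whose kernel has $L^1$ norm $O(1/d)$. Therefore
\[
\|B\|_s\le C\eps\min(\|w\|_s,\ d\,\|\nabla w\|_s),\qquad\|\nabla_\eps B\|_s\le C\eps\|\nabla w\|_s .
\]
If $w$ is a component of $W^\flat$, the sum over $d$ has type $\eps$. If $w$ is a component of a piece $W_{d'}$, then \eqref{Wd} gives the bounds $C\eps^2\min(d,d')$ and $C\eps^2$. Grouping the pairs $(d,d')$ according to their minimum, we find that the sum has type $\eps^2(1+|\log d|)$. Since $\int_\eps^1a^{-2}da\le1/\eps$, the claim on $Q$ follows.

Finally, interpolation gives $\|w_d\|_{s'}\le Cm_d\,d^{\,s+1-s'}$, which is summable in each case.
\end{proof}

Taking $s=0$, we see that $\Pi$ and $Q$ are bounded. By Lemma \ref{normal}, a particle near the vortex with initial coordinates $(\theta_0,\lambda_0)$ satisfies
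\begin{equation}\label{twist}
\lambda=\lambda_0+O(1),\qquad\theta=\theta_0+t\lambda_0+O(1).
\end{equation}

\subsection{Regularity in space}

\begin{Lemma}\label{holder}
There is $\alpha>0$ with the following property. Consider two particles in an annulus of small size $\eps$, and denote by $\Delta w$ the difference of the values of $w$ at these particles. If $|\Delta\theta|+|\Delta\lambda|\le d_1\le1$ at some time $t_1$, then $|\Delta\theta|+|\Delta\lambda|\le Cd_1^\alpha$ on $[0,T]$.
\end{Lemma}
\begin{proof}
Let $q:=|\Delta\theta|+|\Delta y|/\eps$ and $L(q):=\log(e+1/q)$. Note that $|\Delta y|$ is comparable to $\eps^2|\Delta\lambda|$. If $w$ has type $m_d$ with $s=0$, then $|\Delta w|\le C\sum_dm_d\min(d,q)$. We use two estimates, according to the size of $d_1$ compared with $q_*:=e^{-1/\eps}$.

\emph{First estimate.} Let $\bar q:=q+q_*$, so that $L(\bar q)\le2/\eps$. Lemma \ref{gain} gives
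\[
|\Delta W|+|\Delta\Pi|+|\Delta Q|\le C\bar qL(\bar q),\qquad|\Delta\Pi|\le C|\log\eps|\,\bar q .
\]
Set $Z:=|\Delta\theta|+|\Delta J|+q_*$. Since
\[
|\Delta y|/\eps\le C\eps|\Delta J|+C\eps|\log\eps|\,\bar q,
\]
we have $\bar q\le CZ$ for small $\eps$. The equations
\begin{equation}\label{thetaJ}
\dot\theta=J+\Pi+W^2,\qquad\dot J=Q
\end{equation}
then yield $|\dot Z|\le CZL(Z)$. Moreover $Z(t_1)\le C(d_1+q_*)^{1/2}$, and $|\Delta\lambda|\le CZL(Z)$ at all times. By Osgood's lemma,
\[
|\Delta\theta|+|\Delta\lambda|\le C(d_1+q_*)^{\alpha_1}
\]
on $[0,T]$, for some $\alpha_1>0$. For any fixed $n_0$, this proves the claim when $d_1\ge q_*^{n_0}$.

\emph{Second estimate.} Lemma \ref{gain} also gives $|\Delta W|\le Cq+C\eps qL(q)$. By \eqref{ode},
\[
|\dot q|\le Cq\,\big(1/\eps+L(q)\big).
\]
As long as $q\le1$, the quantity $1/\eps+\log(1/q)$ therefore stays comparable to its value at time $t_1$. If $d_1\le q_*^{n_0}$ and $n_0$ is large enough, it follows that $q\le Cd_1^{\alpha_2}$ on $[0,T]$, for some $\alpha_2>0$. To conclude we note that $|\Delta\lambda|\le Cq/\eps\le Cq\log(1/d_1)$.
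\end{proof}

\begin{Lemma}\label{space}
For every $s$, the norm $\|F\|_s$ is bounded on $[0,T]$.
\end{Lemma}
\begin{proof}
By Lemma \ref{local} only small values of $r$ matter. Let $X:(\theta_0,\lambda_0)\mapsto(\theta,\lambda)$ be the flow. The transport of $f$ reads
\begin{equation}\label{transport}
F\circ X=(\lambda/\lambda_0)^{1/2}F_0 .
\end{equation}
So \eqref{twist} and Lemma \ref{holder} bound $\|F\|_\alpha$. By \eqref{gainest}, and because $\Pi^\flat$ is slow, we get $|\partial_\lambda\Pi|\le C\eps|\log\eps|\le1/2$ for small $\eps$.

Assume now that $\|F\|_s$ is bounded for some $s\ge\alpha$, and let $s'\in(\max(1,s),s+1)$ be a non-integer. By \eqref{gainest}, the map $(\theta,\lambda)\mapsto(\theta,J)$ and its inverse differ from the identity by maps bounded in $C^{s'}$. In the variables $(\theta,J)$, the right-hand side of \eqref{thetaJ} has a gradient bounded in $C^{s'-1}$. The same is then true of its flow, hence of $X$ and $X^{-1}$. By \eqref{transport}, $\|F\|_{s'}$ is bounded. The lemma follows by iteration.
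\end{proof}

\subsection{Regularity in time, by scaling}

For $\mu\in[1/2,1]$ set
\[
(f^\mu,H^\mu,W^\mu)(t,x):=\mu^2\,(f,H,W)(\mu^2t,\mu x),\qquad F^\mu:=f^\mu/r .
\]
This scaling preserves the strength of the vortex. The function $f^\mu$ is transported by $V^\mu:=(0,\lambda)+W^\mu$, and $W^\mu$ is obtained from $f^\mu$ and $H^\mu$ as in \eqref{ode}. Hence Lemma \ref{normal} holds for each $\mu$, with $\Pi^\mu$ and $Q^\mu$ given by the same formulas. We denote the flow by $X^\mu$.

We write $w\in\cM_n$ when all the derivatives of $w^\mu$ in $(\mu,\theta,\lambda)$ which are of order at most $n$ in $\mu$ are bounded, uniformly in $t$ and $\eps$. Up to a constant, $\mu\partial_\mu$ acts as $2t\partial_t+x\cdot\nabla_x$. We prove by induction the statement
\[
(P_n):\qquad z_j,\ b_j,\ u^\star\in\cR_n\quad\text{and}\quad F_j\in\cM_n,\qquad\text{for all }j .
\]
Together with Lemma \ref{outer} (i), this implies Theorem \ref{main}. The statement $(P_0)$ holds by Lemma \ref{space}. Assume $(P_n)$.

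\subsubsection{Norms}

Fix $m\ge n$, and let $\|w\|$ be the largest sup norm of the derivatives of $w$ in $(\mu,\theta,\lambda)$ of total order at most $m$ and of order at most $n$ in $\mu$. This norm has the three properties used in the proof of Lemma \ref{gain}, if slow functions are now also required to have slow $\mu$-derivatives up to order $n$. The multilinear estimates of that proof therefore hold for it.

By $(P_n)$, $H^\mu$ is slow in this sense. So $W$ and $\Pi$ are in $\cM_n$, and
\begin{equation}\label{small}
\|\partial_\lambda\Pi\|\le C\eps|\log\eps| .
\end{equation}
For small $\eta>0$, let $\delta w:=(w^{\mu+\eta}-w^\mu)/\eta$, where $\mu\le1-\eta$, and
\[
A(t):=\sum_j\sup_{[0,t]}\|\delta F_j\| .
\]
This is finite by $(P_n)$. We must bound it independently of $\eta$.

\subsubsection{The field felt by the vortices}

For $\phi\in\cR_n$ let $\phi^\mu(t,x):=\phi(\mu^2t,\mu x)$. At time $\mu^2t$, the quantities $M[\phi]$, $M'[\phi]$ and $\int Kf\,dx$ are respectively equal to
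\begin{equation}\label{moments}
\int\phi^\mu f^\mu dx,\qquad\mu^{-2}\int(V^\mu\cdot\nabla\phi^\mu)f^\mu dx,\qquad\mu^{-1}\int Kf^\mu dx .
\end{equation}
Here $f^\mu dx=r^3F^\mu dp$, while the other factors and their $\mu$-derivatives up to order $n$ are $O(1/r)$. So these three quantities belong to $\cR_n$. We deduce the following facts in turn.

\begin{enumerate}
\item By \eqref{zdot}, $\dot z_j\in\cR_n$, so $z_j\in\cR_{n+1}$.
\item If $\phi\in\cR_{n+1}$, then $t\frac d{dt}M[\phi]=M[t\partial_t\phi]+tM'[\phi]\in\cR_n$, so $M[\phi]\in\cR_{n+1}$.
\item Away from the origin, $f$ and $V$ are in $\cR_n$. The transport equation gives $f\in\cR_{n+1}$ there.
\item Away from the origin, the logarithmic potential of $f$ is in $\cR_{n+1}$. Indeed, we cut $f$ near the origin, and apply 2 to the inner piece and 3 to the other one. Using also 1, 2 and Lemma \ref{outer} (ii) for the remaining terms of $\Psi$, we obtain $u^\star\in\cR_{n+1}$.
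\item By Lemma \ref{outer} (iii), $b^\out$ and $\partial_tb^\out$ are in $\cR_{n+1}$ on $U$. Hence $b_j$ and the matrices $a_i$ of \eqref{dtb} are in $\cR_{n+1}$.
\end{enumerate}

In particular $\delta H$ is slow, uniformly in $\eta$, and $\|\delta W\|\le C(1+A)$. By \eqref{dtb}, $\partial_tb\in\cR_n$, so that $Q\in\cM_n$.

The only factors in \eqref{dtb} which are not yet known to be in $\cR_{n+1}$ are the $\dot z_i$ and the moments $M'_i$. By \eqref{zdot} and \eqref{moments}, their difference quotients, with up to $n$ derivatives in $\mu$ and any number in $x$, are bounded by $C(1+A)$. Hence $\|\delta\,\partial_tH\|\le C(1+A)$. The multilinear estimates now give
\begin{equation}\label{dQ}
\|\delta W\|+\|\delta Q\|\le C(1+A).
\end{equation}

For $\Pi$ we need a small constant in front of $A$. Let $\eps_0$ be small, and consider only $\eps\le\eps_0$. From now on $C$ does not depend on $\eps_0$, whereas $C_0$ may. By 3, the norm of $\delta F$ on $\{r\ge\eps_0\}$ is at most $C_0$. The region $\{r\le\eps_0\}$ contributes at most $C\eps_0A$ to $\|P^\flat*\delta f\|$, because $f=rF$. Finally $\|\delta\Pi^\sharp\|\le C\eps|\log\eps|A$. Thus
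\begin{equation}\label{dPi}
\|\delta\Pi\|\le C_0+C\eps_0|\log\eps_0|\,A .
\end{equation}

\subsubsection{Closing the induction}

Since $W,\Pi,Q\in\cM_n$, the system \eqref{thetaJ} shows as before that the derivatives of positive order of $X^\mu$ and of its inverse, of order at most $n$ in $\mu$, are bounded. Composition with these maps is therefore bounded for $\|\cdot\|$. The components of $X=X^\mu$ satisfy
\[
\theta=\theta_0+\int_0^t(\lambda+W^2\circ X),\qquad\lambda=\lambda_0+\Pi\circ X-\Pi|_{t=0}+\int_0^tQ\circ X .
\]
We apply $\delta$ to these identities, using
\begin{equation}\label{chain}
\delta(w\circ X)=(\delta w)\circ X^{\mu+\eta}+\delta X\cdot\int_0^1(\nabla_{\theta,\lambda}w^\mu)(X^\mu+s\eta\,\delta X)\,ds .
\end{equation}
For $w\in\cM_n$ the last integral has bounded norm. For $w=\Pi$, its second component is small by \eqref{small}. Also $A(0)\le C$, since $F_0$ is slow. With \eqref{dQ} and \eqref{dPi} we get
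\begin{align*}
\|\delta\theta(t)\|&\le C\int_0^t\big(1+A+\|\delta X\|\big),\\
\|\delta\lambda(t)\|&\le C_0+C\eps_0|\log\eps_0|\big(A(t)+\|\delta\lambda(t)\|\big)+C\|\delta\theta(t)\|+C\int_0^t\big(1+A+\|\delta X\|\big).
\end{align*}
For small $\eps_0$, Gronwall's lemma gives
\[
\|\delta X(t)\|\le C_0+C\eps_0|\log\eps_0|\,A(t)+C\int_0^tA .
\]
Applying \eqref{chain} to \eqref{transport}, and composing with the inverse flow, we find $\|\delta F\|\le C+C\|\delta X\|$ on each annulus of size $\eps\le\eps_0$. We take the supremum over $\eps$, add the region $\{r\ge\eps_0\}$ and sum over $j$. This yields
\[
A(t)\le C_0+C\eps_0|\log\eps_0|\,A(t)+C\int_0^tA .
\]
We fix $\eps_0$ so small that the middle term is absorbed. Then $A(T)$ is bounded independently of $\eta$. Since $m$ is arbitrary, $F_j\in\cM_{n+1}$. This proves $(P_{n+1})$, and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{spiral}}

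We keep the notation of the previous section, and set $\nu:=\gamma_j/2\pi$.

\emph{Proof of (i).} Near the vortex $\omega$ differs from $f=rF$ by a constant. Lemma \ref{space} gives $|f|\le Cr$ and $|\nabla_xf|\le Cr^{-2}$. For $|x'|\le|x|$, we use the first bound if $|x-x'|\ge|x|^3/2$ and the second one otherwise. This gives $|f(x)-f(x')|\le C|x-x'|^{1/3}$.

Conversely, fix $t>0$ and $\theta$. By \eqref{twist}, $\theta_0=\theta-\nu t\lambda+O(1)$ and $\lambda_0=\lambda+O(1)$. When $\lambda$ runs over an interval of length $C/t$, with $C$ large, $\theta_0$ therefore covers the whole circle. So, as $r\to0$, the function $f$ takes both values $\pm(1+o(1))\,|\nabla\omega_0(z_j(0))|\,r$ on a radial segment of length $O(r^3/t)$. If the gradient is nonzero, this excludes any exponent larger than $1/3$.

\emph{Proof of (ii).} In complex notation $K(x)=i/(2\pi\bar x)$. From now on $(r,\theta)$ are the initial polar coordinates of a particle, and $f_0$ is the initial value of $f$. By \eqref{zdot}, $\dot z=b(t,0)+I(t)$, where $b(\cdot,0)$ is Lipschitz and
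\[
I(t):=-\frac i{2\pi}\int e^{-y(t)+i\theta(t)}f_0\,dx .
\]
If $|W|\le C\ell$ along a trajectory and $t\ell\le1$, then \eqref{ode} gives
\begin{equation}\label{phase}
|y(t)-\log r|+\Big|\theta(t)-\theta-\frac{\nu t}{r^2}\Big|\le C\ell\,\Big(t+\frac{t^2}{r^2}\Big).
\end{equation}
We use this with $\ell=1$ for $r\ge t$. The particles with $r\le t$ occupy an area $\pi t^2$, so they contribute $O(t)$ to $I(t)$. We obtain
\begin{equation}\label{linear}
I(t)-I(0)=-\frac i{2\pi}\iint\big(e^{i\nu t/r^2}-1\big)\,e^{i\theta}f_0\,dr\,d\theta+O(t).
\end{equation}
Now $f_0=\chi(r)\,\big(\operatorname{Re}(\bar Gx)+O(r^2)\big)$, where $G\in\mathbb C$ represents $\nabla\omega_0(z_j(0))$. The remainder contributes $O(t)$. For the main term,
\[
\int e^{i\theta}\operatorname{Re}(\bar Gx)\,d\theta=\pi Gr,\qquad\int_0^\infty\chi(r)\big(e^{i\nu t/r^2}-1\big)\,r\,dr=\frac{i\nu t}2\log\frac1t+O(t).
\]
Hence $I(t)-I(0)=\frac\nu4\,G\,t\log(1/t)+O(t)$, which is the claim. \qed

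\section{Proof of Theorem \ref{bounded}}

\emph{The upper bound.} On the support of $\omega$ we have $|u|\le C+C\sum_i|x-z_i|^{-1}$. So the contributions of the boundary and of the other vortices to $\dot z_j$ are Lipschitz in time. In the remaining term $\int K(z_j-x)\,\omega\,dx$ we cut the kernel smoothly at distance $\eps$. The inner part is $O(\eps)$. The time derivative of the outer part is bounded by $C+C\int_\eps^1r^{-3}\,r\,dr\le C/\eps$. Therefore
\[
|\dot z_j(t)-\dot z_j(t')|\le C\eps+C|t-t'|/\eps,
\]
and we choose $\eps=|t-t'|^{1/2}$.

\emph{The vortex in the example.} Here $\dot z=I$, with $f_0=\omega_0$. Since $K*\omega$ is log-Lipschitz, \eqref{phase} holds with $\ell=\log(e+1/r)$. Hence \eqref{linear} holds with the remainder $O(t\log(1/t))$. The expansion of $\dot z$ follows from
\[
\int_0^{\pi/2}e^{i\theta}d\theta=1+i,\qquad\int_0^\infty\big(e^{i\nu t/r^2}-1\big)\,dr=-\sqrt{\pi\nu t}\;e^{-i\pi/4}.
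\]

\emph{The fluid particles in the example.} In the same way, \eqref{phase} shows that
\[
m(t):=\int\frac{x'-z}{\overline{x'-z}}\,\omega(t,x')\,dx'=\int e^{2i\theta(t)}\omega_0\,dx
\]
satisfies $m(t)=m(0)-\nu t\log(1/t)+O(t)$.

Outside the support of $\varpi$ we have $2\pi i\,\bar u(t,x)=\langle\varpi,\phi\rangle$, with $\phi:=1/(x-\cdot)$. Denote by $\phi_1$ and $\phi_2$ the first two complex derivatives of $\phi$. The equations and the antisymmetry of $K$ give
\[
\frac d{dt}\langle\varpi,\phi\rangle=i\nu\int\frac{\phi_1(x')-\phi_1(z)}{\overline{x'-z}}\,\omega(x')\,dx'+\frac i{4\pi}\iint\frac{\phi_1(x')-\phi_1(x'')}{\overline{x'-x''}}\,\omega(x')\,\omega(x'')\,dx'dx'' .
\]
The kernel of the double integral has a gradient $O(1/|x'-x''|)$, and $|u(x')|\le C/|x'-z|$ on the support of $\omega$. So this term is Lipschitz in $(t,x)$. The first integral equals $\phi_2(z)\,m(t)$ plus the integral of $\omega$ against a Lipschitz kernel, and the latter is also Lipschitz in $(t,x)$. The convective term $u\cdot\nabla u$ is locally Lipschitz in $(t,x)$ outside the support. Consequently, along a trajectory starting outside the support of $\omega_0$,
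\[
\partial_t^2\bar\Phi=\frac{\gamma}{2\pi^2}\,\frac{m(t)}{(\Phi-z)^3}+\text{a Lipschitz function of }t .
\]
This is not Lipschitz at $t=0$. \qed

\begin{thebibliography}{99}
\bibitem{LM} C. Lacave, E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, SIAM J. Math. Anal. 41 (2009).
\end{thebibliography}

\end{document}
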